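# A short proof of concentration at the critical frequency for the Choquard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Schaftingen and Xia proved that semiclassical groundstates of the Choquard equation exist and concentrate at a homogeneous zero of the potential. We derive their theorem from two short lemmas on a constrained minimization problem. The same lemmas give existence, the location of the concentration point and the limit profile, without passing to the limit in any equation. The proof also gives convergence in $H^1(\mathbb R^N)$ and covers the lower critical exponent.

## 1. The theorem

Let $N\ge1$ and $0<\alpha<N$, and let $I_\alpha(x)=c_{N,\alpha}|x|^{\alpha-N}$ be the Riesz potential. We study
$$
-\varepsilon^2\Delta u+Vu=(I_\alpha*|u|^p)|u|^{p-2}u\quad\text{in }\mathbb R^N. \tag{$C_\varepsilon$}
$$
Throughout, $p>0$ and $V\in C(\mathbb R^N)$ satisfy
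$$
\frac{N-2}{N+\alpha}<\frac1p\le\frac N{N+\alpha},\qquad V\ge0,\qquad \liminf_{|x|\to\infty}V(x)>0 .
$$
In particular $p>1$. For a continuous potential $U\ge0$, put
$$
Q_U(v)=\int|\nabla v|^2+Uv^2,\qquad D(v)=\int (I_\alpha*|v|^p)|v|^p,
$$
$$
H_U=\{v\in H^1_{\rm loc}(\mathbb R^N):Q_U(v)<\infty\},
$$
$$
m(U)=\inf\{Q_U(w):w\in H_U\setminus\{0\},\ Q_U(w)=D(w)\}.
$$
A *groundstate* of
$$
-\Delta w+Uw=(I_\alpha*|w|^p)|w|^{p-2}w \tag{$E_U$}
$$
is a nonzero weak solution in $H_U$ whose action $\frac12Q_U-\frac1{2p}D$ is least among all such solutions. Groundstates of $(C_\varepsilon)$ in $H_V$ are defined in the same way.

Fix $\gamma>0$. Call a point $a\in\mathbb R^N$

- *steep* if $V(z)/|z-a|^\gamma\to+\infty$ as $z\to a$;
- *homogeneous* if $V(z)=W_a(z-a)+o(|z-a|^\gamma)$ as $z\to a$, where $W_a$ is continuous, positive outside the origin, and satisfies $W_a(ty)=t^\gamma W_a(y)$ for $t\ge0$.

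**Theorem 1.** *Suppose that every point is steep or homogeneous, and that some point is homogeneous.*

*(i) For all small $\varepsilon>0$, equation $(C_\varepsilon)$ has a positive groundstate.*

*(ii) Let $\varepsilon_n\to0$, and let $u_n$ be any groundstate of $(C_{\varepsilon_n})$. There are a homogeneous point $x_*$ and a groundstate $v_*$ of $(E_{W_{x_*}})$ such that, along a subsequence,*
$$
\varepsilon_n^{\frac{\alpha-\gamma}{(p-1)(\gamma+2)}}\,u_n\bigl(x_*+\varepsilon_n^{\frac2{\gamma+2}}\,\cdot\,\bigr)\to v_*\quad\text{in }H^1(\mathbb R^N)
$$
*and*
$$
Q_{W_{x_*}}(v_*)=\lim_{n\to\infty}\frac{\int\varepsilon_n^2|\nabla u_n|^2+Vu_n^2}{\varepsilon_n^{\frac2{\gamma+2}\left(N+\frac{p\gamma-\alpha}{p-1}\right)}}=\inf_{a\ \mathrm{homogeneous}}m(W_a)<\infty .
$$

### Previous results

For $1/p<N/(N+\alpha)$, with convergence stated in $H^1_{\rm loc}$, this is the main theorem of Van Schaftingen and Xia [VX, Theorem 1.1]. (The zero function is implicitly excluded from the infimum there.) It is the nonlocal counterpart of results of Byeon and Wang [BW] on the nonlinear Schrödinger equation.

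Yang and Ding [YD] had proved existence at the critical frequency in dimension three. According to the account in [DGY], their result includes the lower critical exponent $p=(N+\alpha)/N$. Ding, Gao and Yang [DGY] proved existence and multiplicity for problems with upper critical growth. I know of no proof of the concentration theorem other than that of [VX], and of none at the lower critical exponent.

### What is new

The main contribution is a simpler proof. It compares with [VX] as follows.

| Task | Proof in [VX] | Proof here |
|---|---|---|
| Finding a nonzero weak limit | Uniform Poincaré estimates on small balls, a Lions-type inequality, local interpolation | Splitting $\int v^2$ along a sublevel set of the potential (Lemma 2) |
| Existence | Ekeland's principle on the Nehari manifold, Palais–Smale sequences, comparison with a problem at infinity | Lemma 3 with a fixed potential |
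| Lower energy bound and limit profile | Passing to the limit in the nonlocal equation to get a differential inequality | Lemma 3 with varying potentials |
| Excluding steep zeros | A lower concentration function built from all homogeneous minorants | Fatou's lemma |

The key is Lemma 3, which needs only *local* convergence of the potentials. It therefore requires no analysis of the other wells, of their interaction, or of the growth of $V$.

The underlying ideas are classical. The strict subadditivity argument goes back to Lieb [L] and Lions [Li], and is used for the Choquard equation with constant potential in [MV]. Perturbing a minimizing sequence by a fixed compactly supported function is a device of Brezis and Lieb [BL]. Splitting along sublevel sets is standard for potential wells; see [BaW]. The rescaling, the lower bound on $V$ and the upper energy bound in Section 4 are as in [VX], and are proved again here.

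## 2. Standard tools

Besides Rellich's theorem, we use three textbook facts.

**Gagliardo–Nirenberg inequality.** If $2\le s<\infty$ and $\theta=N(\frac12-\frac1s)<1$, then
$$
\|v\|_s\le C\|\nabla v\|_2^{\theta}\|v\|_2^{1-\theta}\qquad(v\in H^1(\mathbb R^N)).
$$

**Hardy–Littlewood–Sobolev inequality** [LL, Theorem 4.3]. The symmetric bilinear form $\mathcal R(f,g)=\int(I_\alpha*f)g$ is bounded on $L^r\times L^r$, where $r=\frac{2N}{N+\alpha}\in(1,2)$.

**Strong maximum principle** [LL, Theorem 9.10]. If $U$ is locally bounded, $0\le w\in H^1(\mathbb R^N)$, $w\ne0$ and $-\Delta w+Uw\ge0$ weakly, then $w$ is bounded below by a positive constant on each compact set.

Put $q=pr$. The assumption on $p$ says exactly that $s=q$ is allowed in the Gagliardo–Nirenberg inequality. Hence $D(v)=\mathcal R(|v|^p,|v|^p)$ is a $C^1$ functional on $H^1$, and for some $\theta\in[0,1)$,
$$
D(v)^{1/p}\le C\|\nabla v\|_2^{2\theta}\|v\|_2^{2-2\theta}. \tag{1}
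$$

Call a continuous $U\ge0$ *admissible* if the set $\{U<1\}$ is bounded. Then $H_U\subset H^1(\mathbb R^N)$. Cutting off and mollifying shows that $C_c^\infty$ is dense in $H_U$ for the norm $Q_U^{1/2}$. Define
$$
S(U)=\inf\{Q_U(v):v\in H_U,\ D(v)=1\}.
$$
By homogeneity,
$$
Q_U(v)\ge S(U)\,D(v)^{1/p}\qquad(v\in H_U). \tag{2}
$$

## 3. Two lemmas

**Lemma 2.** *Let $U$ be admissible and $v\in H_U$.*

*(a) If $|\{U<1\}|\le A$, then $\|v\|_{H^1}^2\le K\,Q_U(v)$, where $K$ depends only on $A$ and $N$.*

*(b) For each $M>0$ there are $\lambda_M\ge1$ and $\delta_M>0$, independent of $U$ and $v$, such that*
$$
D(v)=1\ \text{ and }\ Q_U(v)\le M\quad\Longrightarrow\quad\int_{\{U<\lambda_M\}}v^2\ge\delta_M .
$$

*Proof.* For every $\lambda>0$,
$$
\|v\|_2^2\le\frac{Q_U(v)}\lambda+\int_{\{U<\lambda\}}v^2. \tag{3}
$$

(a) Fix $s>2$ allowed in the Gagliardo–Nirenberg inequality. That inequality, with those of Hölder and Young, gives
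$$
\int_{\{U<1\}}v^2\le A^{1-2/s}\|v\|_s^2\le\tfrac12\|v\|_2^2+C_A\|\nabla v\|_2^2 .
$$
Now use (3) with $\lambda=1$.

(b) By (1), $1\le CM^\theta\|v\|_2^{2-2\theta}$. So $\|v\|_2^2\ge2\delta_M$ for some $\delta_M>0$. Use (3) with $\lambda=\lambda_M:=\max(1,M/\delta_M)$. ∎

By (a), $H_U$ is a Hilbert space, and so it is the completion of $C_c^\infty$ used in [VX]. This also applies to $H_V$, since a multiple of $V$ is admissible. By (a) and (1), $0<S(U)<\infty$.

**Lemma 3.** *Let $U_n$ and $U$ be admissible, with $U_n\to U$ locally uniformly and $\sup_n|\{U_n<1\}|<\infty$. Let $v_n\in H_{U_n}$ satisfy $D(v_n)=1$ and*
$$
\lim_n Q_{U_n}(v_n)=\lim_n S(U_n)=:\sigma\le S(U).
$$
*If $v_n\rightharpoonup v\ne0$ in $H^1$, then $\sigma=S(U)$, the function $v$ is a minimizer for $S(U)$, and $v_n\to v$ in $H^1$.*

*Proof.* By Rellich's theorem, $v_n\to v$ in $L^2_{\rm loc}$ and in $L^q_{\rm loc}$. On every ball $B$ we have $\int_BUv^2=\lim\int_BU_nv_n^2\le\sigma$, so $v\in H_U$.

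Fix $\varphi\in C_c^\infty$. We shall apply (2) to $v_n-\varphi$. Expanding the square, and using the compact support of $\varphi$, we get
$$
Q_{U_n}(v_n-\varphi)\to\sigma-2\int(\nabla v\cdot\nabla\varphi+Uv\varphi)+Q_U(\varphi)=\sigma-Q_U(v)+Q_U(v-\varphi). \tag{4}
$$
Next,
$$
D(v_n-\varphi)-D(v_n)=\mathcal R\bigl(|v_n-\varphi|^p-|v_n|^p,\ |v_n-\varphi|^p+|v_n|^p\bigr).
$$
The first argument is supported in $\operatorname{supp}\varphi$, so it converges strongly in $L^r$. The second is bounded in $L^r$ and converges in $L^r_{\rm loc}$, so it converges weakly in $L^r$. The right side thus tends to $D(v-\varphi)-D(v)$, and
$$
0\le D(v_n-\varphi)\to1-D(v)+D(v-\varphi).
$$
Inequality (2) for $U_n$ and $v_n-\varphi$ therefore gives
$$
\sigma-Q_U(v)+Q_U(v-\varphi)\ge\sigma\bigl(1-D(v)+D(v-\varphi)\bigr)^{1/p}.
$$

Now let $\varphi\to v$ in $H_U$. We find that $d:=D(v)$ lies in $(0,1]$ and that
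$$
\sigma\ \ge\ Q_U(v)+\sigma(1-d)^{1/p}\ \ge\ S(U)d^{1/p}+\sigma(1-d)^{1/p}\ \ge\ \sigma\bigl(d^{1/p}+(1-d)^{1/p}\bigr).
$$
The first inequality shows that $\sigma>0$. Since $p>1$, the last bracket exceeds $1$ when $0<d<1$. Hence $d=1$ and $Q_U(v)=S(U)=\sigma$.

Finally, Lemma 2(a) and (4) now give
$$
\limsup_n\|v_n-\varphi\|_{H^1}^2\le K\,Q_U(v-\varphi).
$$
Letting $\varphi\to v$ again shows that $v_n\to v$ in $H^1$. ∎

**Corollary 4.** *Let $U$ be admissible, and suppose that $S(U)<M$ and that $\{U<\lambda_M\}$ is bounded. Then $S(U)$ is attained.*

*Proof.* By Lemma 2(a), a minimizing sequence has a subsequence converging weakly in $H^1$. The limit is nonzero by Lemma 2(b) and Rellich's theorem. Apply Lemma 3 with $U_n=U$. ∎

### Minimizers and groundstates

We recall the usual correspondence, for admissible $U$. The map $v\mapsto Q_U(v)^{1/(2p-2)}v$ is a bijection from $\{D=1\}$ onto $\{w\ne0:Q_U(w)=D(w)\}$. It raises $Q_U$ to the power $p/(p-1)$. Thus
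$$
m(U)=S(U)^{\frac p{p-1}}. \tag{5}
$$
Every nonzero solution $w$ of $(E_U)$ satisfies $Q_U(w)=D(w)$, so its action is $(\frac12-\frac1{2p})Q_U(w)\ge(\frac12-\frac1{2p})m(U)$. On the other hand, a minimizer $v$ for $S(U)$ satisfies the Euler–Lagrange equation
$$
-\Delta v+Uv=S(U)(I_\alpha*|v|^p)|v|^{p-2}v,
$$
so its image under the bijection solves $(E_U)$. Consequently, if $S(U)$ is attained, the groundstates of $(E_U)$ are exactly the functions
$$
w=S(U)^{\frac1{2p-2}}\,v,\qquad v\text{ a minimizer for }S(U), \tag{6}
$$
and they satisfy $Q_U(w)=m(U)$. If $v$ is a minimizer, so is $|v|$. The corresponding groundstate is positive by the strong maximum principle.

## 4. Proof of Theorem 1

**Step 1: rescaling.** Put
$$
h=\varepsilon^{\frac2{\gamma+2}},\qquad V_{a,h}(y)=h^{-\gamma}V(a+hy).
$$
All the $V_{a,h}$ are translates of $V_h:=V_{0,h}$. The substitution
$$
w(y)=h^{\frac{\alpha-\gamma}{2p-2}}\,u(a+hy) \tag{7}
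$$
turns $(C_\varepsilon)$ into $(E_{V_{a,h}})$, and
$$
\int\varepsilon^2|\nabla u|^2+Vu^2=h^{N+\frac{p\gamma-\alpha}{p-1}}\,Q_{V_{a,h}}(w). \tag{8}
$$
The term $D$ scales by the same factor, so groundstates correspond to groundstates. By the definitions, as $h\to0$,

- if $a$ is homogeneous, then $V_{a,h}\to W_a$ locally uniformly;
- if $a$ is steep, then $V_{a,h}(y)\to+\infty$ for every $y\ne0$.

Each $W_a$ is bounded below by a positive multiple of $|y|^\gamma$, and so is admissible.

**Step 2: sublevel sets.** The set $Z=V^{-1}(0)$ is compact and contains the homogeneous points. Near each $a\in Z$, steep or homogeneous, $V(z)$ is at least a positive multiple of $|z-a|^\gamma$. So $Z$ is finite. Outside any neighbourhood of $Z$, the infimum of $V$ is positive. Hence, for some $c>0$,
$$
V(z)\ge c\min\{1,\operatorname{dist}(z,Z)\}^\gamma\qquad(z\in\mathbb R^N).
$$
Given $\lambda\ge1$, put $R=(\lambda/c)^{1/\gamma}$. It follows that
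$$
\{V_h<\lambda\}\subset\bigcup_{a\in Z}B_R(a/h)\qquad\text{for }h\le1/R. \tag{9}
$$
In particular, for small $h$ the potential $V_h$ is admissible, and $|\{V_h<1\}|$ is bounded independently of $h$.

**Step 3: existence.** Write
$$
S_h=S(V_h)=S(V_{a,h}),\qquad S_*=\min_{a\ \mathrm{homogeneous}}S(W_a).
$$
If $a$ is homogeneous and $\varphi\in C_c^\infty$ has $D(\varphi)=1$, then $S_h\le Q_{V_{a,h}}(\varphi)\to Q_{W_a}(\varphi)$. By density,
$$
\limsup_{h\to0}S_h\le S_*. \tag{10}
$$
Fix $M=S_*+1$, and take $\lambda=\lambda_M$ in (9). By Corollary 4, $S_h$ is attained for all small $h$. By (6) and (7), equation $(C_\varepsilon)$ then has a positive groundstate. This proves (i).

**Step 4: concentration.** Let $h_n=\varepsilon_n^{2/(\gamma+2)}$. For large $n$, the groundstate $u_n$ corresponds through (7) and (6) to a minimizer for $S(V_{h_n})$. By Lemma 2(b) and (9), the square of this minimizer has integral at least $\delta_M/\#Z$ over one of the balls $B_R(a/h_n)$, $a\in Z$. Along a subsequence, the point $a=x_*$ does not depend on $n$.

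After translation we have minimizers $v_n$ for $U_n:=V_{x_*,h_n}$ such that
$$
h_n^{\frac{\alpha-\gamma}{2p-2}}u_n(x_*+h_n\,\cdot\,)=S_{h_n}^{\frac1{2p-2}}v_n,\qquad \int_{B_R(0)}v_n^2\ge\frac{\delta_M}{\#Z}. \tag{11}
$$
By Lemma 2(a), Rellich's theorem and (10), we can pass to a further subsequence along which
$$
v_n\rightharpoonup v\ne0\ \text{ in }H^1,\qquad v_n\to v\ \text{ a.e.},\qquad S_{h_n}\to\sigma\le S_*.
$$

If $x_*$ were steep, Fatou's lemma would give $S_{h_n}\ge\int U_nv_n^2\to\infty$. So $x_*$ is homogeneous. Therefore $U_n\to W_{x_*}$ locally uniformly, and
$$
\sigma\le S_*\le S(W_{x_*}).
$$
By Lemma 3, these three numbers are equal, $v$ is a minimizer for $S(W_{x_*})$, and $v_n\to v$ in $H^1(\mathbb R^N)$.

By (6), $v_*:=S_*^{1/(2p-2)}v$ is a groundstate of $(E_{W_{x_*}})$. By (11), the rescaled $u_n$ converge to $v_*$ in $H^1(\mathbb R^N)$. By (8) and (5), the energy quotient in (ii) equals $S_{h_n}^{p/(p-1)}$, which tends to
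$$
S_*^{\frac p{p-1}}=Q_{W_{x_*}}(v_*)=\min_{a\ \mathrm{homogeneous}}m(W_a)<\infty .
$$
This proves (ii). ∎

## 5. Potentials vanishing on a domain

For completeness we also deduce the second theorem of [VX]. Existence comes from Corollary 4, and the convergence argument is a condensed form of theirs. Functions in $H_0^1(\Omega)$ are extended by zero.

**Theorem 5.** *Suppose that $V^{-1}(0)=\overline\Omega$, where $\Omega$ is a nonempty bounded open set with smooth boundary. Then $(C_\varepsilon)$ has a positive groundstate for all small $\varepsilon$. If $\varepsilon_n\to0$ and $u_n$ is a groundstate of $(C_{\varepsilon_n})$, then a subsequence of $\varepsilon_n^{-1/(p-1)}u_n$ converges in $H^1(\mathbb R^N)$ to a groundstate of*
$$
-\Delta w=(I_\alpha*|w|^p)|w|^{p-2}w\ \text{ in }\Omega,\qquad w\in H^1_0(\Omega).
$$

*Proof.* The substitution $w=\varepsilon^{-1/(p-1)}u$ turns $(C_\varepsilon)$ into $(E_{V/\varepsilon^2})$. Let
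$$
S_\Omega=\inf\{\|\nabla v\|_2^2:v\in H_0^1(\Omega),\ D(v)=1\},\qquad M=S_\Omega+1.
$$
Choose a ball $B$ outside which $\inf V>0$. For small $\varepsilon$ we have $\{V/\varepsilon^2<\lambda_M\}\subset B$ and $S(V/\varepsilon^2)\le S_\Omega$. Corollary 4 and (6) give a positive groundstate.

Let $v_n$ be the minimizers corresponding to $u_n$. By Lemma 2(a), a subsequence converges weakly in $H^1$ to some $v$. Since $\int Vv_n^2\le M\varepsilon_n^2$, the limit vanishes a.e. outside $\overline\Omega$. As $\partial\Omega$ is smooth, $v\in H^1_0(\Omega)$.

The same bound gives $v_n\to0$ in $L^2(\mathbb R^N\setminus B)$. By Rellich's theorem, $v_n\to v$ in $L^2(\mathbb R^N)$, and hence in $L^q(\mathbb R^N)$ by the Gagliardo–Nirenberg inequality. So $D(v)=1$, and
$$
\|\nabla v_n\|_2^2\le S(V/\varepsilon_n^2)\le S_\Omega\le\|\nabla v\|_2^2 .
$$
By weak lower semicontinuity, $\|\nabla v_n\|_2\to\|\nabla v\|_2$. Thus $v_n\to v$ in $H^1$, $S(V/\varepsilon_n^2)\to S_\Omega$, and $v$ attains $S_\Omega$. The rescaled $u_n$ converge to $S_\Omega^{1/(2p-2)}v$, which is a groundstate in $\Omega$ by the argument for (6). ∎
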